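\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Gg}{\mathcal{G}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Embeddings of dynamically convex domains]{Global surfaces of section and symplectic embeddings of dynamically convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\R^4$ be a dynamically convex domain whose linearized Reeb flow has nonnegative asymptotic rotation. We prove that, up to a universal dilation, volume and cylindrical capacity are the only obstructions to embedding $X$ symplectically into a convex body. The statement is false for general star-shaped domains. The proof uses a disk-like global surface of section to embed $X$ into a monotone toric domain of controlled volume. As an application we obtain a closing lemma with universal constants for these flows on the three-sphere and on lens spaces.
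\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Hofer, Wysocki and Zehnder \cite{HWZ} introduced dynamical convexity as a symplectically invariant substitute for convexity. They proved that a dynamically convex Reeb flow on $S^3$ has a disk-like global surface of section. Hryniewicz and Salom\~ao \cite{HS16} extended this to $\R P^3$, and Schneider \cite{Sch} to the lens spaces $L(p,1)$. Recently Hryniewicz and Salom\~ao \cite{HS26} showed that every link of closed orbits of a dynamically convex flow on $S^3$ bounds a global surface of section. So the existence of sections is well understood. This paper uses them to measure the symplectic size of the domain bounded by the energy level.

\subsection{The size of a dynamically convex domain}
A convex body is comparable to an ellipsoid, by John's theorem. Together with symplectic folding \cite{Schlenk}, this solves the embedding problem for convex bodies in $\R^4$ up to a universal factor: volume and Gromov's non-squeezing theorem are the only obstructions. See Guth \cite{Guth} for the corresponding statement in higher dimensions.

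This argument is not available for dynamically convex domains. Chaidez and Edtmair \cite{CE} found such domains which are not symplectomorphic to convex ones. Dardennes, Gutt, Ramos and Zhang \cite{DGRZ} showed that they can be arbitrarily far from all convex domains in the coarse symplectic Banach--Mazur distance. The closest positive result is due to Edtmair \cite{Edt}: the cylindrical capacity of a dynamically convex domain is the least area of a disk-like global surface of section. This settles embeddings into cylinders, but gives no control over targets of finite volume. One is led to the following question.
\begin{itemize}
\item[-] Are volume and cylindrical capacity, up to a universal factor, the only obstructions to embedding a dynamically convex domain into a ball, an ellipsoid or a polydisk?
\end{itemize}
We show that they are, under a condition on the rotation of aperiodic trajectories.

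\subsection{Basic concepts and main result}
A \emph{star-shaped domain} is a compact domain $X\subset\R^4=\C^2$ whose boundary is smooth and transverse to the radial vector field. The standard Liouville form restricts to a contact form $\lambda=\lambda_X$ on $\partial X$. We write
\[
V(X)=\int_{\partial X}\lambda\wedge d\lambda=2\,\mathrm{vol}(X),
\]
and we use $V$ for twice the Euclidean volume of any compact domain. The domain is \emph{dynamically convex} if every closed Reeb orbit has Conley--Zehnder index at least $3$. Put
\[
E(a,b)=\Big\{\frac{\pi|z_1|^2}{a}+\frac{\pi|z_2|^2}{b}\le1\Big\},\qquad Z(a)=\{\pi|z_1|^2\le a\}.
\]
The arrow $\hookrightarrow$ denotes a symplectic embedding. The \emph{cylindrical capacity} is $c_Z(X)=\inf\{a:X\hookrightarrow Z(a)\}$. If $a\le b$ and $X\hookrightarrow E(a,b)$, then $c_Z(X)\le a$ and $V(X)\le ab$.

All angles are measured in full turns. Fix a global frame of $\xi=\ker\lambda$. For $s\ge0$ and $0\ne v\in\xi_x$, let $\Theta(s,x,v)$ be the angle through which the linearized Reeb flow turns $v$ in time $s$. Another frame changes $\Theta$ by a bounded amount.

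\begin{definition}
The flow has \emph{nonnegative rotation} if for every $\varepsilon>0$ there is $C$ such that $\Theta(s,x,v)\ge-\varepsilon s-C$ for all $s,x,v$.
\end{definition}

Dynamical convexity already forces positive mean rotation along every closed orbit. The definition is weaker than condition (1) of \cite{HS26}, which asks for $\Theta\ge\alpha s-C$ with $\alpha>0$.

\begin{theorem}\label{main}
Let $X\subset\R^4$ be a dynamically convex domain whose Reeb flow has nonnegative rotation, and let $0<a\le b$. If
\[
c_Z(X)\le a\qquad\text{and}\qquad V(X)\le ab,
\]
then $X\hookrightarrow E(17a,17b)$.
\end{theorem}

In particular, the least capacity of a ball into which $X$ embeds lies between $\max\{c_Z(X),\sqrt{V(X)}\}$ and $17$ times this number.

\begin{corollary}\label{convex}
Let $X$ be as in Theorem \ref{main}, and let $Y\subset\R^4$ be any convex body. If $c_Z(X)\le c_Z(Y)$ and $V(X)\le V(Y)$, then $X$ embeds symplectically into the dilate $17\,Y$.
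\end{corollary}

Both statements come from a comparison with an integrable system. We call
\[
X_g=\{\pi|z_1|^2\le A,\ \ \pi|z_2|^2\le g(\pi|z_1|^2)\}
\]
a \emph{monotone toric domain} if $g:[0,A]\to[0,\infty)$ is smooth, $g'<0$ and $g(A)=0$.

Let $P$ be a simple closed Reeb orbit. A \emph{$\partial$-strong disk open book} with binding $P$ is an open book $t:\partial X\setminus P\to\R/\Z$ with disk pages such that $t$ increases along the flow at a rate bounded below by a positive constant. Here $t=\arg w$ in suitable tubular coordinates $(\theta,w)\in\R/\Z\times\C$ about $P$. Let $n(s,x)$ be the total increase of $t$ along the trajectory of $x\notin P$ in time $s$.

\begin{theorem}\label{toric}
Let $X$ be a star-shaped domain, and let $P$ be a closed Reeb orbit of period $T$ which binds a $\partial$-strong disk open book. Let $m\ge1$ be an integer. Suppose that there are $\alpha>0$ and $C$ with
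\begin{equation}\label{rot}
\Theta(s,x,v)+(m-1)\,n(s,x)\ge\alpha s-C\qquad\text{for all }s\ge0,\ x\notin P,\ v\ne0 .
\end{equation}
Then for every $\varepsilon>0$ the domain $X$ embeds symplectically into a monotone toric domain $X'$ such that
\[
X'\subset Z(T+\varepsilon),\qquad V(X')\le 6\big(V(X)+mT^2\big)+\varepsilon .
\]
\end{theorem}

Dynamical convexity is not assumed here. Nonnegative rotation gives \eqref{rot} with $m=2$, and condition (1) of \cite{HS26} gives it with $m=1$.

\begin{corollary}\label{ech}
If $X$ is as in Theorem \ref{main}, its ECH capacities satisfy
\[
c_k(X)^2\le 24\,k\,\big(V(X)+2c_Z(X)^2\big)\qquad\text{for all }k\ge1 .
\]
\end{corollary}

\begin{remark}
Two questions are not settled here. First, we do not know whether dynamical convexity implies nonnegative rotation. Second, we do not prove a systolic inequality $c_Z(X)^2\le C\,V(X)$ for dynamically convex domains; see \cite{ABHS2} for examples showing that $C$ would be at least $2$. For the domains in Theorem \ref{main}, that inequality is now equivalent to the existence of an embedding into a ball of volume comparable to that of $X$.
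\end{remark}

\subsection{An application}
Following Hutchings \cite{Hut24,Hut26}, a \emph{positive deformation} of a contact form $\lambda$ on $Y$ is a smooth family $e^{f_\tau}\lambda$, $\tau\in[0,1]$, with $f_0=0$, $f_1\ge0$ and $f_1\not\equiv0$. Its \emph{support} is the closure of the set of points where some $f_\tau$ is nonzero. Its \emph{width} is the Gromov width of $\{0<s<f_1\}$ in the symplectization $(\R\times Y,d(e^s\lambda))$.

Hutchings sharpened Irie's closing lemma \cite{Irie} by showing that a width of order $1/L$ suffices to create an orbit of period at most $L$. His estimate holds for $L$ beyond a threshold which depends on $\lambda$. For our flows the threshold is controlled by the volume and one period.

\begin{theorem}\label{closing}
Let $\lambda$ be a dynamically convex contact form on $(L(p,q),\xi_{\rm std})$, $p\ge1$, whose lift to $S^3$ has nonnegative rotation. Let $T$ be the period of any unknotted simple closed orbit of the lift, and put
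\[
W=p\int_{L(p,q)}\lambda\wedge d\lambda+2T^2 .
\]
If $L\ge15\sqrt W$, then every positive deformation of width greater than $400\,W/L$ contains a contact form with a closed Reeb orbit which meets the support and has period at most $L$.
\end{theorem}

For $q=1$ one may use the lift of the binding found in \cite{Sch}.

\subsection{Examples}
The hypotheses of Theorem \ref{main} hold on strictly convex energy levels \cite{HWZ,HS26}. These include the H\'enon--Heiles levels of energy in $(0,1/6)$ \cite{Sch}. They also hold in cases where no convex model is known. One is the lift to $S^3$ of the regularized planar circular restricted three-body problem, on both bounded components, for all mass ratios and all energies below the first Lagrange value \cite{LS,HS26}. Another is any dynamically convex lift of a Finsler geodesic flow on $S^2$, since the linearized flow crosses the vertical direction only positively.

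The next statement shows that the conclusion of Theorem \ref{main} is a real restriction. It uses the volume-reducing mechanism of Abbondandolo, Bramham, Hryniewicz and Salom\~ao \cite{ABHS1}.

\begin{proposition}\label{example}
For every integer $N\ge1$ there is a star-shaped domain $X$ with $c_Z(X)\le2$ and $V(X)\le1$ such that $X\hookrightarrow E(R,R)$ implies $R\ge\sqrt{N/2}$.
\end{proposition}

\subsection{Outline of the proof}
As in \cite{Edt}, we describe $X$ by a time-periodic Hamiltonian on the disk, and we obtain embeddings by increasing this Hamiltonian. After adding $m$ full turns, every tangent vector rotates positively on average. This allows us to choose coordinates in which the Hamiltonian is concave on vertical chords. The link between twisting and convex Hamiltonians goes back to Moser \cite{Moser}, and the comparison of rotation with the number of returns appears in Florio and Hryniewicz \cite{FH}.

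Concavity bounds the maxima on chords by the volume. The main step, Proposition \ref{radial}, then dominates the Hamiltonian by a combination of Poisson commuting functions. Their time dependence can be averaged out exactly, and the result can be rearranged into a radial function.

\section{Preliminaries}

\subsection{Hamiltonians on the disk}
Let $D\subset\C$ be the closed round disk of area $T$ centered at $0$. We use the coordinate $z=x_1+ix_2$ and the form $\omega=dx_1\wedge dx_2$, and we put
\[
\theta=\arg z\in\R/\Z,\qquad y=T-\pi|z|^2,\qquad M=\R/\Z\times D .
\]
Let $\Hh$ be the space of smooth functions $H(t,z)$ on $M$ which vanish on $\partial M$. We write $\int H=\int_M H\,dt\wedge\omega$. The flow $\phi_H^t$ of $H$ is given by $\dot x_1=\partial_2H$, $\dot x_2=-\partial_1H$. Its trajectories are the characteristics of
\[
\Omega_H=\omega+dH\wedge dt .
\]
The function $y$ generates the counterclockwise rotation of period $1$.

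Let $\Gg$ be the group of maps $\Psi(t,z)=(t,\psi_t(z))$, where $\psi_t$ is a smooth loop of area-preserving diffeomorphisms of $D$ which is freely homotopic, through such loops, to the identity. For $\Psi\in\Gg$ and $H\in\Hh$ define $\Psi\cdot H\in\Hh$ by $\Psi^*\Omega_H=\Omega_{\Psi\cdot H}$.

Let $\Psi_s$ be a path in $\Gg$ from the identity to $\Psi$. It is generated, for each fixed $t$, by Hamiltonians $F_s(t,\cdot)$ with $F_s\in\Hh$. Cartan's formula gives $\frac{d}{ds}\Psi_s^*\omega=-\Psi_s^*d(\partial_tF_s)\wedge dt$. Therefore
\begin{equation}\label{gauge}
\Psi\cdot H=H\circ\Psi-\int_0^1(\partial_tF_s)\circ\Psi_s\,ds .
\end{equation}
In particular
\begin{equation}\label{gauge2}
\int\Psi\cdot H=\int H,\qquad \Psi\cdot H-\Psi\cdot H'=(H-H')\circ\Psi .
\end{equation}
Thus $\Gg$ preserves inequalities between Hamiltonians. The group of compactly supported area-preserving diffeomorphisms of the open disk is connected, by the theorems of Smale \cite{Smale} and Moser. So each of its elements, seen as a constant loop, belongs to $\Gg$.

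\begin{lemma}\label{cutoff}
Given $H\in\Hh$, $\Psi\in\Gg$ and $\varepsilon>0$, there is $\Psi'\in\Gg$, equal to the identity near $\partial M$, such that $|\Psi'\cdot H-\Psi\cdot H|\le\varepsilon$.
\end{lemma}

The proof is given in Appendix \ref{appA}.

\subsection{Cobordisms and embeddings}
Let $S$ be the three-sphere obtained from $M$ by collapsing each circle $\R/\Z\times\{z\}$, $z\in\partial D$. Near the resulting knot we use the smooth coordinates $\theta$ and $w=\sqrt{y/\pi}\,e^{2\pi it}$. We orient $S$ by $dt\wedge\omega=d\theta\wedge dy\wedge dt$. If $H$ is a constant multiple of $y$ near $\partial M$, then
\[
\lambda_H=\pi|z|^2d\theta+H\,dt
\]
is a smooth $1$-form on $S$. It satisfies $d\lambda_H=\Omega_H$ and, by Stokes' theorem, $\int_S\lambda_H\wedge d\lambda_H=2\int H$.

Let $\mu,\mu'$ be $1$-forms on oriented three-spheres. We write $\mu\prec\mu'$ if there is a smooth path of $1$-forms $\mu_s$, $s\in[0,1]$, with $\dot\mu_s\wedge d\mu_s>0$, such that $d\mu_0$ and $d\mu_1$ are pullbacks of $d\mu$ and $d\mu'$ by orientation-preserving diffeomorphisms.

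\begin{lemma}\label{fill}
Let $X,X'$ be star-shaped domains joined by a finite chain $\lambda_X\prec\dots\prec\lambda_{X'}$. Then $X\hookrightarrow cX'$ for every $c>1$.
\end{lemma}

\begin{proof}
For each step of the chain, $d\mu_s+ds\wedge\dot\mu_s$ is a symplectic form on $[0,1]\times S^3$. The germ of a symplectic form along a cooriented hypersurface is determined by its restriction to the hypersurface. Hence we can glue $X$, these cobordisms and $\R^4\setminus\mathrm{int}\,X'$ into a symplectic manifold $N$, homeomorphic to $\R^4$. Outside a compact set $K\supset X$, it is identified with $\R^4\setminus X'$.

Since $X'$ is star-shaped and $H_2(N)=0$, the theorem of Gromov and McDuff \cite[Theorem 9.4.2]{MS} applies. It gives a symplectomorphism $N\to\R^4$ which agrees with this identification outside any prescribed neighborhood of $K$. For a small neighborhood it maps $X$ into $cX'$.
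\end{proof}

\subsection{ECH capacities}
We use the following facts about the ECH capacities $c_k$.
\begin{itemize}
\item[(E1)] They are monotone under symplectic embeddings. The number $c_k(E(a,b))$ is the $(k+1)$-st smallest of the numbers $ia+jb$ with integers $i,j\ge0$, counted with repetitions \cite{Hut11}. In particular $c_k(E(R,R))\le R\sqrt{2k}$.
\item[(E2)] For star-shaped domains, $c_k$ depends continuously on the domain and is a finite sum of periods of closed Reeb orbits \cite{Hut11,Irie}.
\item[(E3)] A \emph{concave toric domain} is a set $X_g$ with $g$ continuous, convex, decreasing and $g(A)=0$. It has weights $a_i$ with $\sum a_i^2=V(X_g)$, and $c_k(X_g)$ is the supremum of $\sum d_ia_i$ over integers $d_i\ge0$ with $\sum d_i(d_i+1)\le2k$ \cite{CCFHR}. By the Cauchy--Schwarz inequality, $c_k(X_g)^2\le2kV(X_g)$.
\item[(E4)] The interior of a concave toric domain embeds into the interior of an ellipsoid if and only if all its ECH capacities are at most those of the ellipsoid \cite{CG}.
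\end{itemize}

\section{Proof of main result}

We first prove Theorem \ref{toric}. Its hypotheses are in force until the end of Subsection \ref{subtoric}.

\subsection{The return map}
A small modification near the binding replaces $\lambda$ by one of the forms $\lambda_H$, while preserving the rotation estimate.

\begin{lemma}\label{binding}
For every $\varepsilon>0$ there is $H\in\Hh$, equal to $y$ near $\partial M$, with the following properties.
\begin{itemize}
\item[(i)] $\lambda\prec(1+\varepsilon)\lambda_H$ and $|2\int H-V(X)|<\varepsilon$.
\item[(ii)] There are $\alpha'>0$ and $C'$ such that, in any time interval of length $s$, the linearized flow of $H$ turns every vector by at least $(\alpha'-m)s-C'$. Angles are measured in the constant frame of $D$.
\end{itemize}
\end{lemma}

Its proof is in Appendix \ref{appB}. We now add $m$ full turns. Choose a smooth function $\kappa\ge0$, supported in $(0,1)$, with $\int_0^1\kappa=1$. For $t\in[0,1]$ put
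\begin{equation}\label{K}
K_t=H_t+m\,\kappa(t)\;y\circ(\phi^t_H)^{-1}.
\end{equation}
This defines $K\in\Hh$ with
\begin{equation}\label{K2}
K\ge H,\qquad 2\int K=2\int H+mT^2 .
\end{equation}
For $t\in[0,1]$, the map $\phi_K^t$ is the rotation by $m\int_0^t\kappa$ turns followed by $\phi_H^t$. So in each period the linearized flow of $K$ turns every vector by exactly $m$ more turns than that of $H$. Consequently it turns every vector by at least $\alpha's-C''$ in time $s$, for some constant $C''$.

\subsection{A concave Hamiltonian}

\begin{proposition}\label{concave}
There is $\Psi\in\Gg$ such that $\partial_2^2(\Psi\cdot K)<0$ on $M$.
\end{proposition}

\begin{proof}
Near $\partial M$ we have $K=(1+m\kappa(t))y$. Apply \eqref{gauge} with $F_s=u(t)y$, where $u$ is periodic and $u'=m(\kappa-1)$. We may then assume that $K=(1+m)y$ near $\partial M$. This changes only the constant $C''$.

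\smallskip
\emph{Step 1. A positively rotating direction field.} The linearized flow acts on $M\times\R$, where the last coordinate $\vartheta$ is a lifted angle of a tangent vector to $D$. Let $\vartheta(s)$ be this coordinate along the trajectory starting at $(t,z,\vartheta)$, and set
\[
\mathcal T(t,z,\vartheta)=\frac1{2N}\int_{-N}^N\vartheta(s)\,ds .
\]
The derivative of $\mathcal T$ along the flow is $(\vartheta(N)-\vartheta(-N))/2N$. We fix $N$ so large that this is everywhere positive.

Each $\vartheta(s)$ is an increasing diffeomorphism of $\R$ as a function of the initial angle. Thus $\partial_\vartheta\mathcal T>0$, and $\{\mathcal T=1/4\}$ is the graph of a smooth function $\upsilon:M\to\R$. The flow crosses this graph transversally from below. Near $\partial M$ the flow is a uniform rotation, so there $\mathcal T=\vartheta$ and $\upsilon=1/4$.

\smallskip
\emph{Step 2. Straightening the field.} For $\sigma\in[0,1]$, let $U_{\sigma,t}$ be the unit vector field on $D$ with angle $\frac14+\sigma(\upsilon(t,\cdot)-\frac14)$. It equals $\partial_2$ near $\partial D$, and we extend it by $\partial_2$ to the plane. It has no zeros, so by the Poincar\'e--Bendixson theorem it has no bounded half-trajectory. As in Smale's argument \cite{Smale}, its trajectories foliate $D$ by arcs running from the lower semicircle to the upper one. Near the two horizontal extremities of $D$ these arcs are vertical chords.

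Label each arc by the number $c$ for which the area to its left equals the area of $D\cap\{x_1\le c\}$. This gives a smooth submersion $Q=Q_{\sigma,t}$ on $D$, equal to $x_1$ near the two extremities. The time needed by the Hamiltonian flow of $-Q$ to traverse $\{Q=c\}$ is the derivative of the area of $\{Q\le c\}$. It therefore equals the length of the chord $\{x_1=c\}$.

Let $\psi_{\sigma,t}$ send the lower endpoint of $\{x_1=c\}$ to that of $\{Q=c\}$, for each $c$, and conjugate the flow of $-x_1$ to the flow of $-Q$. This is an area-preserving diffeomorphism of $D$, equal to the identity near the extremities. It depends smoothly on $(\sigma,t)$, and $\psi_{0,t}=\mathrm{id}$. So $\psi_{1,t}$ defines an element $\Psi\in\Gg$.

\smallskip
\emph{Step 3. Concavity.} The map $\Psi$ conjugates the flow of $\Psi\cdot K$ to that of $K$, and takes the vertical direction to $U_{1,t}$. By Step 1, the linearized flow of $\Psi\cdot K$ crosses the vertical direction transversally and counterclockwise. This says $\partial\dot x_1/\partial x_2<0$, which is the required inequality.
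\end{proof}

\subsection{A radial Hamiltonian}
The next statement involves no bound on derivatives. This is why the final constants are universal.

\begin{proposition}\label{radial}
Let $K\in\Hh$ be concave in $x_2$, and let $\varepsilon>0$. There are $\Psi\in\Gg$ and a bounded nondecreasing function $G_0:[0,T]\to[0,\infty)$ such that
\[
\Psi\cdot K\le G_0(y),\qquad \int_0^TG_0\,dy\le6\int K+\varepsilon .
\]
\end{proposition}

\begin{proof}
We prove this with $\varepsilon$ replaced by a fixed multiple of it. Let $[-r_D,r_D]$ be the horizontal diameter of $D$, and put
\[
h(t,c)=\max\{K(t,z):x_1=c\},\qquad \bar h(c)=\int_0^1h(t,c)\,dt .
\]
The function $h$ is continuous and vanishes for $c=\pm r_D$. On each vertical chord, $K$ is concave and vanishes at the endpoints. So it is nonnegative, and its mean is at least half its maximum. Hence
\begin{equation}\label{tent}
\int_D\bar h(x_1)\,\omega\le2\int K .
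\end{equation}

\emph{Step 1. A tree of strips.} Choose $-r_D=\xi_0<\dots<\xi_N=r_D$ so that, for every $t$, the function $h(t,\cdot)$ varies by at most $\varepsilon$ on each $[\xi_l,\xi_{l+1}]$. Write $h_l(t)=h(t,\xi_l)$ and $\bar h_l=\bar h(\xi_l)$.

We build a binary tree of intervals $I=[i,j]$ with integer endpoints and root $[0,N]$. If $j=i+1$, then $I$ is a leaf and we put $\Lambda_I=\{i,j\}$. Otherwise choose $k$ minimizing $\bar h_k$ among the indices $i<k<j$. The children of $I$ are $[i,k]$ and $[k,j]$, and $\Lambda_I=\{i,k,j\}$. By induction from the root,
\begin{equation}\label{ends}
\max\{\bar h_i,\bar h_j\}\le\bar h_l\qquad\text{whenever }i<l<j .
\end{equation}

Choose smooth periodic functions $g_I$ and define numbers $b_I$ by
\[
\sum_{l\in\Lambda_I}h_l(t)\le g_I(t)\le\sum_{l\in\Lambda_I}h_l(t)+\varepsilon,
\qquad b_I=3\max_{l\in\Lambda_I}\bar h_l+\varepsilon .
\]
The mean $\bar g_I$ of $g_I$ is at most $b_I$. Let $I^+$ denote the parent of $I$, with the convention $g_{I^+}=b_{I^+}=0$ for the root. By \eqref{ends}, the maximum defining $b_{I^+}$ is attained at the splitting index of $I^+$, which belongs to $\Lambda_I$. Thus
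\begin{equation}\label{mono}
b_{I^+}\le b_I .
\end{equation}

\emph{Step 2. Commuting functions.} Let $S_I=D\cap\{\xi_i\le x_1\le\xi_j\}$. Choose $\eta>0$ such that $|K(t,z)-K(t,z')|\le\varepsilon$ when $|z-z'|\le\eta$. Starting from the leaves, choose smooth closed disks $D_I\subset\mathrm{int}\,S_I$ and smooth functions $\beta_I:D\to[0,1]$ such that:
\begin{itemize}
\item $\beta_I$ is supported in $D_I$, and equals $1$ near the disks of the children of $I$;
\item $\beta_I=1$ at all points of $S_I$ at distance more than $\eta$ from $\partial S_I$.
\end{itemize}
The differentials $d\beta_I$ have pairwise disjoint supports, so the $\beta_I$ Poisson commute. Define
\[
B(t,z)=\sum_I\big(g_I(t)-g_{I^+}(t)\big)\beta_I(z).
\]

We claim that $K\le B+\varepsilon$. If all $\beta_I$ vanish at $z$, then $z$ is within $\eta$ of $\partial D$, so $K\le\varepsilon$ and $B=0$. Otherwise let $I=[i,j]$ be the smallest interval with $\beta_I(z)>0$. The functions of all its ancestors equal $1$ at $z$, so
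\begin{equation}\label{comb}
B=\beta_Ig_I+(1-\beta_I)g_{I^+}\qquad\text{at }z .
\end{equation}
There are three cases.
\begin{itemize}
\item If $\beta_I(z)<1$, then $z$ is within $\eta$ of $\partial S_I$, and $K\le\max\{h_i,h_j\}+\varepsilon$. Both $g_I$ and $g_{I^+}$ are at least $\max\{h_i,h_j\}$. For the root this uses $h_0=h_N=0$.
\item If $\beta_I(z)=1$ and $I$ is a leaf, then $K\le h_i+\varepsilon\le g_I+\varepsilon$.
\item If $\beta_I(z)=1$ and $I$ is not a leaf, then $z\in S_J$ for a child $J$ with $\beta_J(z)=0$. So $z$ is within $\eta$ of $\partial S_J$, and $K\le\max_{l\in\Lambda_I}h_l+\varepsilon\le g_I+\varepsilon$.
\end{itemize}
This proves the claim.

\smallskip
\emph{Step 3. Averaging.} Choose periodic functions $u_I$ with
\[
u_I'=(g_I-g_{I^+})-(\bar g_I-\bar g_{I^+}).
\]
Let $\Psi_1\in\Gg$ be generated by the Hamiltonian $F=\sum u_I(t)\beta_I$, which does not depend on $s$. Its flow preserves every $\beta_I$. So \eqref{gauge} gives
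\[
\Psi_1\cdot B=\sum_I(\bar g_I-\bar g_{I^+})\beta_I .
\]
Put $\widehat B(z)=\max\{b_I:z\in D_I\}$, with $\widehat B(z)=0$ if there is no such $I$. By \eqref{comb} and \eqref{mono} we have $\Psi_1\cdot B\le\widehat B$. By \eqref{gauge2},
\[
\Psi_1\cdot K\le\widehat B+\varepsilon .
\]
On the strip of a leaf $I$, inequality \eqref{mono} gives $\widehat B\le b_I\le3\bar h(x_1)+4\varepsilon$. Together with \eqref{tent} this yields
\begin{equation}\label{Bint}
\int_D\widehat B\,\omega\le6\int K+4\varepsilon T .
\end{equation}

\emph{Step 4. Rearrangement.} Let $0=s_0<s_1<\dots<s_r$ be zero and the distinct numbers $b_I$. For $j\ge1$, the set $A_j=\{\widehat B\ge s_j\}$ is a union of finitely many disjoint closed disks in $\mathrm{int}\,D$.

Put $D^0=D$. Suppose that a disk $D^{j-1}$ containing $A_j$ in its interior has been chosen. Join the components of $A_j$ into a tree by disjoint arcs in $\mathrm{int}\,D^{j-1}$, and let $D^j$ be a thin regular neighborhood of the result. This gives strictly nested smooth disks with
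\[
A_{j+1}\subset A_j\subset\mathrm{int}\,D^j,\qquad \mathrm{area}(D^j)\le\mathrm{area}(A_j)+\varepsilon/s_r .
\]

By the isotopy extension theorem and Moser's theorem, there is a compactly supported area-preserving diffeomorphism $\psi$ of $\mathrm{int}\,D$ such that all the disks $\psi^{-1}(D^j)$ are round and centered at $0$. Then
\[
(\Psi_1\cdot K)\circ\psi\le G_0:=\varepsilon+\sum_{j=1}^r(s_j-s_{j-1})\mathbf 1_{\psi^{-1}(D^j)} .
\]
The left side is $\Psi\cdot K$ for an element $\Psi\in\Gg$. The right side is a nondecreasing function of $y$. By \eqref{Bint}, its integral is at most $6\int K+(5T+1)\varepsilon$.
\end{proof}

\subsection{The toric domain}\label{subtoric}

\begin{proof}[Proof of Theorem \ref{toric}]
In this proof $o(1)$ denotes errors which can be made as small as we wish. Take $H$ from Lemma \ref{binding} and $K$ from \eqref{K}. Propositions \ref{concave} and \ref{radial}, with \eqref{gauge2} and \eqref{K2}, give $\Psi\in\Gg$ and a nondecreasing function $G_0$ with
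\[
\Psi\cdot H\le\Psi\cdot K\le G_0(y),\qquad 2\int_0^TG_0\,dy\le6\big(V(X)+mT^2\big)+o(1).
\]
By Lemma \ref{cutoff} we may replace $\Psi$ by a map $\Psi'$ equal to the identity near $\partial M$, at the cost of adding a small constant to $G_0$. Then $H'=\Psi'\cdot H$ equals $y$ near $\partial M$. Moreover $\Psi'$ induces a diffeomorphism of $S$ which pulls $d\lambda_H$ back to $d\lambda_{H'}$.

We have $H'\le\min\{G_0(y),c_0y\}$ for some constant $c_0$. Hence there is a smooth function $G:[0,T]\to\R$ such that $G'>0$, $G=cy$ near $0$ with $c>1$, $G(y)>H'$ for $y>0$, and
\[
2\int_0^TG\,dy\le6\big(V(X)+mT^2\big)+o(1).
\]
Choose a collar in which $H'=y$ and $G=cy$. Let $\rho(y)\ge0$ be a nonincreasing function supported in this collar, equal near $y=0$ to a small positive constant. Consider the forms
\[
\mu_s=\lambda_{H'}+s\,(G-H')\,dt+s\,\rho(y)\,d\theta,\qquad s\in[0,1].
\]
Outside the collar, $\dot\mu_s\wedge d\mu_s=(G-H')\,dt\wedge\omega>0$. Inside the collar,
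\[
\dot\mu_s\wedge d\mu_s=\Big(\rho\,\big(1+s(c-1)\big)+(c-1)\,y\,(1-s\rho')\Big)\,d\theta\wedge dy\wedge dt .
\]
This is positive, also along the knot $y=0$. Thus $\lambda_H\prec\mu_1$.

Now $\mu_1=f(y)\,d\theta+G(y)\,dt$, where $f=T-y+\rho$ decreases strictly from $T+\rho(0)$ to $0$. The map
\[
(t,\theta,y)\mapsto\Big(\sqrt{f(y)/\pi}\;e^{2\pi i\theta},\ \sqrt{G(y)/\pi}\;e^{2\pi it}\Big)
\]
identifies $(S,\mu_1)$ with the contact boundary of the monotone toric domain $X_g$, where $g=G\circ f^{-1}$. We have $X_g\subset Z(T+o(1))$, and
\[
V(X_g)=2\int_0^TG\,(1-\rho')\,dy\le6\big(V(X)+mT^2\big)+o(1).
\]
Finally $\lambda\prec(1+o(1))\lambda_H\prec(1+o(1))\mu_1$. By Lemma \ref{fill}, $X$ embeds into a dilate of $X_g$ by a factor $1+o(1)$.
\end{proof}

\subsection{Convex targets}

\begin{proposition}\label{ell}
Under the hypotheses of Theorem \ref{toric}, put $W=V(X)+mT^2$. Then $c_k(X)^2\le24kW$ for all $k$. Moreover $X\hookrightarrow E(a,b)$ whenever $2T<a\le b$ and $ab>96\,W$.
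\end{proposition}

\begin{proof}
Let $X'=X_g$ be given by Theorem \ref{toric}, with $g$ defined on $[0,A]$ and $A\le T+\varepsilon$. For $0\le x\le2A$ put
\[
\tilde g(x)=\int_0^A\max\{2-x/s,\,0\}\,(-g'(s))\,ds .
\]
This function is convex and decreasing, and $\tilde g(2A)=0$. Since $2-x/s\ge1$ for $s\ge x$, we have $\tilde g\ge g$. Also $\int\tilde g=2\int g$. Thus $X_{\tilde g}$ is a concave toric domain which contains $X'$, lies in $Z(2A)$, and has $V(X_{\tilde g})\le12W+2\varepsilon$. By (E1) and (E3),
\begin{equation}\label{upper}
c_k(X_{\tilde g})\le\min\Big\{2kA,\ \sqrt{k(24W+4\varepsilon)}\Big\}.
\end{equation}
Letting $\varepsilon\to0$ gives the first assertion.

Let $L=c_k(E(a,b))$. If $L<b$, then $L=ka$. If $L\ge b$, counting lattice points gives
\[
k+1\le(L/a+1)(L/b+1)\le4L^2/(ab).
\]
In both cases $L\ge\min\{ka,\frac12\sqrt{kab}\}$. For small $\varepsilon$, comparison with \eqref{upper} shows that all ECH capacities of a slight dilate of $X_{\tilde g}$ are at most those of $E(a,b)$. Now apply (E4).
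\end{proof}

We use two results on a dynamically convex domain $X$.
\begin{itemize}
\item[(D1)] $c_Z(X)$ is the least area of a disk-like global surface of section \cite{Edt}. This area is the period of the unknotted closed orbit which bounds the disk.
\item[(D2)] Every simple closed orbit binds an open book whose pages are $\partial$-strong global surfaces of section \cite[Theorem 1.3]{HS26}. If the orbit is unknotted, the pages are disks, and this is a $\partial$-strong disk open book; see also \cite{Hry}.
\end{itemize}
For such an open book, $n(s,x)\ge cs$ with $c>0$. So nonnegative rotation implies \eqref{rot} with $m=2$.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{ech}]
By (D1) and (D2), Proposition \ref{ell} applies with $m=2$ and $T=c_Z(X)$. This gives Corollary \ref{ech}. Under the hypotheses of Theorem \ref{main} we have $T\le a$ and $W\le ab+2a^2\le3ab$. Hence $17a>2T$ and $(17a)(17b)=289\,ab>96\,W$.
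\end{proof}

\begin{proof}[Proof of Corollary \ref{convex}]
By John's theorem and the symplectic normal form of ellipsoids, an affine symplectic map puts $Y$ in a position where
\[
E(a,b)\subset Y\subset4E(a,b)=E(16a,16b),\qquad a\le b .
\]
Then $c_Z(X)\le16a$ and $V(X)\le(16a)(16b)$. Theorem \ref{main} embeds $X$ into $E(272a,272b)=\sqrt{272}\,E(a,b)$, which is contained in $17\,Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closing}]
A positive deformation lifts to $S^3$. Its width does not decrease, because balls are simply connected, and closed orbits project to closed orbits of the same period. So it suffices to treat the lift, which is $\lambda_X$ for a star-shaped domain $X$ with $V(X)+2T^2=W$.

Put $R=10\sqrt W$. By (D2) and Proposition \ref{ell}, $X\hookrightarrow E(R,R)$. Let $0=e_0\le e_1\le\dots$ be the elementary spectral invariants of $\lambda_X$. We need two of their properties \cite{Hut24,Hut26}.
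\begin{itemize}
\item They are bounded above by the alternative ECH capacities of $X$. These are monotone, and agree with the ECH capacities on balls \cite{Hut22}. Hence $e_k\le R\sqrt{2k}$.
\item If $e_j\le L$, then every positive deformation of width greater than $e_j-e_{j-1}$ contains a form with an orbit of period at most $L$ meeting the support.
\end{itemize}
Since $L\ge\sqrt2R$, the integer $k=\lfloor L^2/2R^2\rfloor$ is at least $L^2/4R^2$, and $e_k\le L$. So some $j\le k$ satisfies $e_j-e_{j-1}\le L/k\le4R^2/L=400\,W/L$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{cutoff}}\label{appA}

Let $\Psi_s$ and $F_s$ be as in \eqref{gauge}. The maps $\Psi_s$ preserve $\partial M$, so there is $c\ge1$ with $c^{-1}y\le y\circ\Psi_s\le cy$ for all $s$. Let $\beta(y)\in[0,1]$ be smooth, equal to $0$ near $y=0$ and to $1$ for $y\ge\delta$. Let $\Psi'_s$ be generated by $\beta F_s$. The map $\Psi'=\Psi'_1$ is the identity near $\partial M$.

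On $\{y\ge c\delta\}$ we have $\Psi'_s=\Psi_s$ for all $s$, and \eqref{gauge} gives $\Psi'\cdot H=\Psi\cdot H$ there. Both $\Psi_s$ and $\Psi_s'$ map the complementary set into $\{y\le c^2\delta\}$. On that collar $H$ and $\partial_tF_s$ are $O(\delta)$, since they vanish on $\partial M$. By \eqref{gauge}, both $\Psi\cdot H$ and $\Psi'\cdot H$ are $O(\delta)$ on $\{y<c\delta\}$. Take $\delta$ small. \qed

\section{Proof of Lemma \ref{binding}}\label{appB}

\emph{Step 1. Coordinates.} Take tubular coordinates $(\theta,w)$ with $t=\arg w$, and with $\theta$ increasing along $P$. Write $r=|w|$ and $y=\pi r^2$. Multiplying $w$ by a positive function of $\theta$, we arrange that $d\lambda=dw_1\wedge dw_2$ at the points of $P$. Put
\[
\lambda_*=(T-y)\,d\theta+y\,dt .
\]
The forms $d\lambda$ and $d\lambda_*$ agree along $P$, and $\int_P\lambda=\int_P\lambda_*$. By the relative Poincar\'e lemma, near $P$ there is a smooth $1$-form $\zeta=O(r^2)$ such that $\lambda+\zeta-\lambda_*$ is exact.

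Represent $2$-forms by vector fields, using contraction with $d\theta\wedge dw_1\wedge dw_2$. Then $d\lambda$ and $d\lambda_*$ correspond to
\[
\big(1+O(r),\ A(\theta)w+O(r^2)\big)\qquad\text{and}\qquad(1,\ A_*w),\quad A_*=2\pi i .
\]
The $\partial$-strong condition says that $\det(v,A(\theta)v)>0$ for all $v\neq0$. The same holds for $A_*$.

\smallskip
\emph{Step 2. The modification.} Fix a small $\sigma>0$. For every small $\delta>0$ there is a function $\beta(r)\in[0,1]$, equal to $1$ near $0$ and to $0$ for $r\ge\delta$, with $|r\beta'|+|r^2\beta''|\le\sigma$. One can take a slowly varying function of $\log r$. Put $\lambda'=\lambda+\beta\zeta$. As $\delta\to0$, this form tends to $\lambda$ in $C^1$. So for small $\delta$ it is a contact form, and its volume is within $\varepsilon$ of $V(X)$. The path $(1+\varepsilon s)(\lambda+s\beta\zeta)$ then shows that $\lambda\prec(1+\varepsilon)\lambda'$.

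We have
\[
d\lambda'=(1-\beta)\,d\lambda+\beta\,d\lambda_*+d\beta\wedge\zeta .
\]
The last term is $O(\sigma r)$, and its first derivatives are $O(\sigma)$. Hence the characteristics of $d\lambda'$ near $P$ solve $dw/d\theta=F(\theta,w)$, where
\[
F=A_\beta w+O(\sigma r+r^2),\qquad D_wF=A_\beta+O(\sigma+r),\qquad A_\beta=(1-\beta)A+\beta A_* .
\]
The implied constants do not depend on $\sigma$ or $\delta$. Taking $\sigma$ and a radius $r_0$ small, we obtain the following in $\{r<r_0\}$, uniformly in $\delta$:
\begin{itemize}
\item[(a)] the Reeb flow of $\lambda'$ increases $t$ at a rate bounded above and below by positive constants;
\item[(b)] its linearization turns every vector, in the frame $\partial_{w_1},\partial_{w_2}$, at a rate bounded below by a positive constant;
\item[(c)] $\log r$ changes at a bounded rate along the flow.
\end{itemize}

\emph{Step 3. The Hamiltonian.} By (a), $d\lambda'$ is an area form on each page, of total area $T$. Near $P$ it equals $d\lambda_*$. Identify one page with $\mathrm{int}\,D$ by an area-preserving map which matches the coordinates $(\theta,y)$ near the boundary. The return map is then the identity near $\partial D$, so it is isotopic to the identity through compactly supported area-preserving maps.

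This yields a page-preserving identification of $\partial X$ with $S$ which matches $(\theta,w)$ near $P$, and in which $d\lambda'$ restricts to $\omega$ on every page. Since $d\lambda'$ is closed, it equals $\Omega_H$ for a function $H$ with $H=y$ near $\partial M$. The form $\lambda'-\lambda_H$ is closed, so $2\int H=\int\lambda'\wedge d\lambda'$. This proves (i).

\smallskip
\emph{Step 4. Frames.} The normal bundle of the flow of $\lambda'$ has three frames. The first is the global frame of $\ker\lambda$, which is transverse to this flow. The second is $\partial_{w_1},\partial_{w_2}$, defined near $P$. The third is the constant frame of $D$, defined off $P$.

Vector fields which are positively transverse to the pages and positively tangent to $P$ form a convex set. So the relative homotopy classes of these frames can be read off from the Hopf flow $\lambda_y$. There a closed orbit turns vectors twice in the first frame, and once in either of the others. Let $\Theta',\Theta_w,\Theta_D$ be the angles of rotation for $\lambda'$ in the three frames, and let $n'$ be the increase of $t$. We conclude that
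\begin{equation}\label{frames}
\Theta'=\Theta_w+\int d\theta+O(1),\qquad \Theta'=\Theta_D+n'+O(1).
\end{equation}
The first formula holds for arcs in $\{r<r_0\}$. It is uniform in $\delta$, because the Reeb vector fields converge in $C^0$. The second holds for arcs in any fixed compact subset of the complement of $P$.

\smallskip
\emph{Step 5. Rotation.} Consider a trajectory of $\lambda'$ on a time interval $[0,s]$. Call \emph{passage} a maximal subinterval spent in $\{r<r_0\}$ during which the trajectory meets $\{r\le\delta\}$. By (c), there are at most $2+c_1s/\log(r_0/\delta)$ passages, with $c_1$ independent of $\delta$.

On a passage of length $\ell$, (b) and \eqref{frames} give $\Theta'\ge\alpha_1\ell-C_1$, with $\alpha_1>0$ and $C_1$ independent of $\delta$. Also $(m-1)n'\ge0$. On each complementary interval the trajectory is one of $\lambda$, so \eqref{rot} applies. Adding up, and taking $\delta$ small, we get
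\[
\Theta'+(m-1)n'\ge\tfrac12\min\{\alpha,\alpha_1\}\,s-C_2 .
\]

In an invariant open collar of $\partial M$ the flow of $H$ is a positive rigid rotation, so (ii) holds there. The complement of this collar is compact and invariant. On it, \eqref{frames} gives
\[
\Theta_D+mn'\ge\tfrac12\min\{\alpha,\alpha_1\}\,s-C_3 .
\]
The elapsed time of the Hamiltonian flow is $n'$, which is at most a constant times $s$. This proves (ii). \qed

\section{Proof of Proposition \ref{example}}\label{appC}

Put $\delta=1/(4N+8)$ and $b=N+1+1/n$, where the integer $n$ is so large that $\ell=nb$ satisfies $\ell\delta>N+1$. The Reeb flow on $\partial E(1,b)$ is periodic, and its regular orbits have period $\ell$. Choose a disk of area $A$ in the regular part of the orbit space, whose preimage has complement of contact volume less than $1/2$. Over this disk the contact form can be written as
\[
d\tau+\rho\,d\varphi,\qquad \tau\in\R/\ell\Z,\quad\rho\in[0,A],\quad\varphi\in\R/\Z .
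\]

Let $f(\rho)$ be a smooth, concave, nondecreasing function with $f(0)=\delta$ and $f=1$ near $A$. We take it uniformly close to $\delta+(1-\delta)\rho/A$. For $u\in[0,1]$ let $f_u=1-u(1-f)$. Define $\lambda_u=f_u\,d\tau+\rho\,d\varphi$ over the disk, and leave the form unchanged elsewhere. Over the disk,
\[
\lambda_u\wedge d\lambda_u=(f_u-\rho f_u')\,d\tau\wedge d\rho\wedge d\varphi ,
\]
and $f_u-\rho f_u'\ge\delta$ by concavity. So each $\lambda_u$ is a contact form. By Gray's theorem, these forms are realized by a continuous family of star-shaped domains $X_u$ with $X_0=E(1,b)$. Let $X=X_1$.

The volume of $\lambda_1$ over the disk is $\ell\,(2\int f-A)$. This is close to $\ell A\delta\le b\delta\le1/4$, so $V(X)\le1$.

Since $f\le1$, the path $(1+s/2)\lambda_{1-s}$ shows that $\lambda_1\prec\frac32\lambda_0$. Lemma \ref{fill} gives $X\hookrightarrow E(2,2b)$, and hence $c_Z(X)\le2$.

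Over the disk, the Reeb vector field of $\lambda_u$ is $(\partial_\tau-f_u'\partial_\varphi)/(f_u-\rho f_u')$. Its closed orbits there have period at least $\ell\delta>N+1$. So for every $u$, all periods below $N+1$ are integers. By (E2), $c_N(X_u)$ is constant in $u$, and therefore $c_N(X)=c_N(E(1,b))=N$. If $X\hookrightarrow E(R,R)$, then (E1) gives $N\le R\sqrt{2N}$. \qed

\end{document}
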